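\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Computational Limits of Pilot Decontamination:\\ Optimality of Angle and Power Domain Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pilot decontamination methods for massive MIMO separate users by the angles or by the powers of their signals. Bayes-optimal receivers also use the finite data alphabet, and it has been asked whether their gain can be had at low complexity. We show that in general it cannot. Consider $K$ users per cell, $C$ data symbols, and an array whose size $M$ is a large power of $K$. With Gaussian data, we prove that the minimum normalized channel estimation error has order $1/C+1/(1+C\Delta^2/K)$, where $\Delta$ is the smallest power gap to a cell with the same angular profile. A polynomial-time projection attains this order. With Gaussian-shaped QAM carrying $\theta\log M$ nats per symbol, $3/4<\theta<1$, exhaustive search attains order $1/C$ for almost all path losses. Our main result is that, under the standard Learning With Errors assumption, every polynomial-time receiver for this alphabet is held to the Gaussian-data error. In particular, for $L$ cells with uncorrelated fading and close powers, the optimal error vanishes while every efficient receiver stays at the level $1-1/L$ of pilot-only estimation.
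\end{abstract}

\section{Introduction}

A massive MIMO base station learns its channels from pilots that are reused in other cells. The resulting pilot contamination does not disappear as antennas are added \cite{marzetta}, and much work has gone into removing it by signal processing alone.

Two properties of the received signal have been used. Users whose signals arrive from different angles can be separated with the help of their covariance matrices \cite{yin13}. Users received with different powers can be separated by a subspace decomposition of the data signal \cite{muller}. Yin, Cottatellucci, Gesbert, M\"uller and He \cite{yin16} combined the two. They proved that the estimation error vanishes if, after a spatial filter, the desired user is stronger than each interferer. It was later shown that linear independence of the covariance matrices suffices for unbounded rates \cite{bjornson}. All of these are sufficient conditions. None of them covers an interferer that has the angular profile of the desired user and nearly the same power.

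A third resource is available in that case: the data come from a finite alphabet. Blind separation can exploit a small alphabet \cite{talwar,dwg} or a markedly non-Gaussian symbol distribution \cite{comon}. Using the replica method, Wen \emph{et al.} \cite{wen} predicted that Bayes-optimal joint channel and data estimation needs no power margin and is far better than the subspace method. They left its practical implementation open. This raises a basic question. Are angle and power merely convenient, or are they all that an efficient receiver can use?

We answer this question for the signaling suited to a large array, namely dense QAM with Gaussian (Maxwell--Boltzmann) shaping \cite{shaping}. Let $\Delta$ be the smallest relative power gap between the desired cell and a cell with the same angular profile, and put
\begin{equation}\label{eq:star}
\epsilon_\star\triangleq\frac1C+\frac{1}{1+C\Delta^2/K}.
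\end{equation}
Under the conditions of Section~\ref{sec:model}, the best normalized estimation error has the following order.
\begin{center}
\begin{tabular}{l|cc}
 & any estimator & polynomial-time estimator\\ \hline
Gaussian data & $\epsilon_\star$ & $\epsilon_\star$\\
shaped QAM & $1/C$ & $\epsilon_\star$
\end{tabular}
\end{center}
Only the lower bound in the bottom right entry is conditional. It rests on the hardness of Learning With Errors (LWE) \cite{regev}, the standard assumption of lattice cryptography.

The contributions are the following.
\begin{itemize}
\item We prove that a polynomial-time receiver cannot tell shaped QAM from Gaussian data in the cells that share an angular profile (Theorem~\ref{th:hard}). This is the main result. All users may employ the same constellation, and the receiver knows all pilots and covariance matrices.
\item We give a closed-form lower bound on the error with Gaussian data, valid for all system sizes (Theorem~\ref{th:gauss}). A projection in the angle and power domains matches it up to a constant factor (Theorem~\ref{th:alg}). This gives a necessary and sufficient condition for efficient decontamination.
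\item We prove that exhaustive search over the alphabet removes the contamination (Theorem~\ref{th:search}). The obstacle is therefore computational.
\end{itemize}

The closest hardness results concern continuous LWE \cite{clwe,gvv}. They hide one or several discrete directions among many Gaussian ones by a uniformly random rotation. In our problem every direction is discrete, and the pilots reveal a linear combination of the symbols of each pilot group, so those results do not apply. We do borrow the lifting of torus samples to Gaussian samples from \cite{gvv}, and the lossy-matrix argument from \cite{gkpv}. Lattice problems have also been related to MIMO detection with a \emph{known} channel \cite{dean}; see \cite{li} for a critical discussion. In our regime that task is easy, and the difficulty lies in learning the channel. For Gaussian data, Cram\'er--Rao bounds on semi-blind estimation are studied in \cite{zka}. Our bound is Bayesian and follows the equivariant van Trees method of Wahl \cite{wahl}.

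The hardness theorem is asymptotic and needs $M$ to be a large power of $K$. It does not cover small or unshaped constellations, nor receivers that exploit a channel code.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:gauss} gives the limit for Gaussian data, and Section~\ref{sec:alg} the projection that attains it. Section~\ref{sec:qam} treats shaped QAM and proves the main theorem. Section~\ref{sec:concl} concludes. Supporting proofs are in the Appendix.

Boldface letters are vectors and matrices. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\|\B b\|_0$ for the number of nonzero entries, $(\cdot)^\dag$ for the pseudoinverse and $\otimes$ for the Kronecker product. The torus is $\mathbb T=\R/\Z$, TV means total variation distance, and logarithms are natural. A quantity is \emph{negligible} if it is eventually smaller than every inverse power of $K$.

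\section{Signal and Channel Models}\label{sec:model}

There are $L\ge2$ synchronized cells with $K$ single-antenna users each, and $N=LK$. The base station of cell~1 has $M$ antennas. The channels from the users of cell $l$ are independent $\mathcal{CN}(\B0,\B R_l)$ vectors. They form the columns of $\B H\in\mathbb C^{M\times N}$, ordered by cell. The power and the angular profile of cell $l$ are
\[
d_l\triangleq\tr\B R_l/M,\qquad \bar{\B R}_l\triangleq\B R_l/d_l .
\]
Uncorrelated fading is the case $\bar{\B R}_l=\B I$.

Every cell uses the pilot matrix $\B S\in\mathbb C^{K\times K}$, with $\B S\B S^H=K\B I$. Put $\B P=\B1_L\otimes\B S$. The pilots are followed by data $\B X\in\mathbb C^{N\times C}$, and the base station receives
\begin{equation}
\B Y=\B H\bar{\B X}+\B N,\qquad \bar{\B X}\triangleq[\B P,\B X],
\end{equation}
where $\B N$ has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries. With $\B D=\diag(d_1,\dots,d_L)\otimes\B I_K$, we also write
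\[
\B G=\B H\B D^{-1/2},\qquad\B Z=\B D^{1/2}\B X,\qquad\bar{\B Z}=\B D^{1/2}\bar{\B X}.
\]
The target $\B h$ is the first column of $\B H$. The error of an estimator is
\[
\epsilon\triangleq\E\|\widehat{\B h}-\B h\|^2/(d_1M).
\]

The data symbols are independent and of one of two kinds. \emph{Gaussian data} are $\mathcal{CN}(0,1)$. \emph{Shaped QAM} with exponent $\theta\in(0,1)$ has independent real and imaginary parts, with probabilities proportional to $e^{-x^2}$ on
\[
\delta\Z\cap[-\log K,\log K],\qquad\delta\triangleq M^{-\theta/2}.
\]
It carries $\theta\log M+O(1)$ nats per symbol, whereas a receiver that knows $\B H$ supports about $\log M$. The truncation at $\log K$ changes the law of $\B X$ by a negligible amount in TV, so we drop it when convenient.

The cells that cannot be separated from cell~1 by angle form the set
\[
\cJ\triangleq\{l:\bar{\B R}_l=\bar{\B R}_1\},\qquad J\triangleq|\cJ| .
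\]
In \eqref{eq:star}, $\Delta$ is the minimum of $|d_1-d_l|/\sqrt{d_1d_l}$ over $l\in\cJ\setminus\{1\}$, and $\Delta=\infty$ if $J=1$.

We fix $L$, $\sigma^2>0$, $\theta$, a constant $\zeta\geq1$ and an integer $a\ge2$. We let $K\to\infty$ through even values, with
\begin{equation}
M=K^\mu,\qquad 8N\log M\le C\le K^a .
\end{equation}
The integer $\mu$ is any constant above a threshold that depends on $L$, $a$ and $\theta$. The letter $c$ denotes positive constants depending only on $L,\sigma^2,\zeta$. The exponent in $K^{O(1)}$ never depends on $\mu$. The covariance matrices may vary with $K$, subject to the following conditions.

\textit{Condition C1}: $\|\B R_l\|\le\zeta$ and $d_l\ge1/\zeta$ for all $l$.

\textit{Condition C2}: $\|\bar{\B R}_l-\bar{\B R}_1\|_F\ge K^{-a}\sqrt M$ for all $l\notin\cJ$.

\textit{Condition C3}: $|\sum_ld_lb_l|\ge K^{-a}\|\B b\|^{1-\|\B b\|_0}$ for all $\B b\in\Z^L$ with $0<\|\B b\|\le M$.

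Condition C1 is the boundedness assumption of \cite{yin16}, together with a lower bound on the powers. Condition C2 says that profiles which differ do so by a resolvable amount. Condition C3 excludes arithmetic coincidences among the powers, and it is generic. Indeed, let the $d_l$ be independent with densities at most $K^s$. A union bound over $\B b$ shows that C3 fails with probability $O(K^{s-a}\log M)$. So C3 holds for most powers within $K^{-1/2}$ of each other. By the Borel--Cantelli lemma, it also holds for almost every fixed power profile once $K$ is large.

An estimator or test is \emph{efficient} if it is a randomized circuit of size polynomial in $M$. It may depend on all model parameters. As usual, real numbers are handled to polynomially many bits.

From Section~\ref{sec:alg} on, every estimate is tacitly projected onto the ball of radius $K\sqrt M$. The norm of $\B h$ exceeds this radius with probability at most $e^{-cK^2}$, so the projection raises $\epsilon$ by a negligible amount at most. An event of probability $O(K^{-4a})$ then contributes $o(K^{-2a})$ to $\epsilon$.

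\section{Estimation Limit with Gaussian Data}\label{sec:gauss}

Among cells with the same angular profile, a unitary mixing of the users that fixes the pilots can be absorbed by the channels. With Gaussian data, only the power gaps reveal such a mixing. The next bound quantifies how much they reveal.

\begin{theorem}\label{th:gauss}
Let $\cI\subseteq\cJ$ contain cell~1 and at least one other cell. Suppose that the cells in $\cI$ send Gaussian data. For all $K,M,C$ and $\sigma^2$, every estimator satisfies
\begin{equation}\label{eq:lower}
\epsilon\ \ge\ \epsilon_\cI\triangleq\frac{1-d_1/\sum_{l\in\cI}d_l}{1+\dfrac{C\Delta_\cI^2}{(|\cI|-1)K}},
\qquad
\Delta_\cI\triangleq\max_{l,l'\in\cI}\frac{|d_l-d_{l'}|}{\sqrt{d_ld_{l'}}}.
\end{equation}
In addition, under C1 and for $C\geq K$, every estimator has $\epsilon\ge c/C$ for either kind of data and any $J$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:gauss}.\end{IEEEproof}

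Take $\cI$ to consist of cell~1 and the cell of $\cJ$ closest to it in power. Then $\epsilon\ge c\,\epsilon_\star$ for Gaussian data. The bound \eqref{eq:lower} does not improve with $M$.

\section{Angle and Amplitude Based Projection}\label{sec:alg}

We now attain $\epsilon_\star$ by an angular projection followed by an amplitude projection, in the spirit of \cite{yin16}. The angular step is a form of second-order blind identification \cite{sobi}. For Hermitian $\B A$, define
\[
\B Q(\B A)\triangleq\frac{\B Y^H\B A\B Y-\sigma^2\tr(\B A)\B I}{M},\qquad
\B D_{\B A}\triangleq\diag\Big(\frac{\tr\B A\bar{\B R}_l}{M}\Big)_{l}\otimes\B I_K .
\]
Note that $\B D_{\B I}=\B I$.

\begin{lemma}\label{lem:stat}
Assume C1 and $\|\B A\|\le c$. For either kind of data there is $\eta=K^{O(1)}M^{-1/2}$ such that the following hold with probability $1-O(K^{-4a})$.
\begin{enumerate}
\item The real and imaginary parts of the entries of $\B X$ are at most $\log K$ in magnitude, and $\|\B X\B X^H/C-\B I\|\le c\sqrt{N/C}\le1/2$.
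\item $\|\B Q(\B A)-\bar{\B Z}^H\B D_{\B A}\bar{\B Z}\|\le\eta$ and $\|\B Q(\B I)-\bar{\B Z}^H\bar{\B Z}\|\le\eta$.
\item If $\B Z'\in\mathbb C^{N\times(K+C)}$ and $\|\B Z'^H\B Z'-\B Q(\B I)\|\le\eta$, then $\|\B Z'-\B U\bar{\B Z}\|\le K^{O(1)}\eta$ for some unitary $\B U$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{ap:stat}.\end{IEEEproof}

We choose the spatial filter $\B A$ as follows. Let $\B A_0=\sum_{l\notin\cJ}t_l(\bar{\B R}_l-\bar{\B R}_1)$ and $\B A=\B A_0-\tr(\B A_0\bar{\B R}_1)\B I/M$. Then $\B D_{\B A}$ vanishes on the cells of $\cJ$. For $l\notin\cJ$, its entry is an affine function of $t_l$, with slope at least $K^{-2a}$ by C2. For uniform $t_l\in[0,1]$, these entries all have magnitude at least $K^{-2a}/(4L)$ with probability at least $1/2$. Fix such a choice.

Let $\gamma$ be the minimum of $d_1$ and the gaps $|d_1-d_l|$, $l\in\cJ\setminus\{1\}$. Let $\B s^T$ be the first row of $\B S$, and let $c_0$ be a large constant. If $C\gamma^2\le c_0K$, the estimate is zero. Otherwise it is given by Algorithm~\ref{alg}.

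\begin{algorithm}
\caption{Angle and Amplitude Based Projection}\label{alg}
\begin{algorithmic}[1]
\STATE Factor the part of $\B Q(\B I)$ on its $N$ largest eigenvalues as $\widehat{\B Z}^H\widehat{\B Z}$. Split the $N$-row matrix $\widehat{\B Z}=[\widehat{\B Z}_{\rm p},\widehat{\B Z}_{\rm d}]$ into pilot and data columns.
\STATE Let $\bm\Pi_{\rm ang}$ project on the $JK$ eigenvectors of $\widehat{\B Z}^{\dag H}\B Q(\B A)\widehat{\B Z}^\dag$ whose eigenvalues are closest to zero.
\STATE Let $\bm\Pi_{\rm pow}$ project on the eigenvectors of $\bm\Pi_{\rm ang}\widehat{\B Z}_{\rm d}\widehat{\B Z}_{\rm d}^H\bm\Pi_{\rm ang}/C$ whose eigenvalues are within $\gamma/2$ of $d_1$.
\STATE Output $\widehat{\B h}=\B Y\widehat{\B Z}^\dag\bm\Pi_{\rm pow}\widehat{\B Z}_{\rm p}\B s^*/K$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:alg}
Under C1 and C2, this efficient estimator has $\epsilon\le c\,\epsilon_\star$ for either kind of data and all large $K$.
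\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:alg}.\end{IEEEproof}

\section{Estimation with Shaped QAM}\label{sec:qam}

\subsection{Exhaustive search}

Without a limit on computation, the alphabet removes the second term of \eqref{eq:star}. Search for a QAM matrix $\B X'$ such that $\bar{\B X}'=[\B P,\B X']$ satisfies
\begin{equation}\label{eq:search}
\|\bar{\B X}'^H\B D\bar{\B X}'-\B Q(\B I)\|\le\eta .
\end{equation}
Output the first column of $\B Y\bar{\B X}'^\dag$, or zero if there is no solution.

\begin{theorem}\label{th:search}
Assume C1 and C3, and let all users send shaped QAM with $0<\theta<1$. Then this estimator has $\epsilon\le c/C$ for all large $K$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{ap:search}.\end{IEEEproof}

\subsection{Efficient estimators}

\textit{LWE assumption}: Let $\kappa\to\infty$. Let the integer $n$, the prime $q$ and $1/\alpha$ be polynomially bounded in $\kappa$, with $\alpha q\ge\kappa$. Draw $\B B\in\Z_q^{n\times\kappa}$ and $\B u\in\Z_q^\kappa$ uniformly, and let $\B e$ be a standard Gaussian vector. Then polynomial-size circuits have negligible advantage in distinguishing
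\[
(\B B,\ \B B\B u/q+\alpha\B e\bmod1)\quad\text{from}\quad(\B B,\ \text{a uniform point of }\mathbb T^n).
\]
This follows from the worst-case quantum hardness of approximating shortest-vector problems within polynomial factors \cite{regev}.

\begin{theorem}\label{th:hard}
Assume LWE, C1 and C3. Let $J\ge2$, and let all users send shaped QAM with
\begin{equation}\label{eq:theta}
\frac{J+1}{2J}<\theta<1 .
\end{equation}
Suppose that the data of the cells in $\cJ$ are replaced by Gaussian data. For all large $K$, this changes the acceptance probability of any efficient test on $\B Y$, and the error of any efficient estimator, by at most $K^{-2a}$. Consequently, with shaped QAM, every efficient estimator satisfies
\[
\epsilon\ge\max_\cI\epsilon_\cI-K^{-2a}.
\]
\end{theorem}

The idea is that a very small secret rotation of the users is absorbed by the channels, yet it scrambles the position of the data relative to the QAM grid. Two obstacles have to be overcome. The rotation must fix the pilots, so we may only move the data along integer directions that the pilots hardly see. Lemma~\ref{lem:mink} provides these directions. The generator of the rotation must also be skew-symmetric, so each secret entry is used twice. Lemma~\ref{lem:skew} shows that this does not make LWE easier. Lemma~\ref{lem:rot} then turns LWE samples into data.

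\begin{IEEEproof}[Proof of Theorem~\ref{th:hard}]
Only the cells in $\cJ$ are modified, and the others are simulated as they are. In this proof, $\B D,\B G,\B P,\B X$ and the power vector $\B d\in\R^J$ refer to $\cJ$. Put
\[
m=2C,\qquad T=K^{10a},\qquad\rho=\delta^{-1/(J+1)},\qquad\beta=\delta^2\rho^2=\delta\rho^{1-J}.
\]
We have $\beta\sqrt M=M^{1/2-\theta J/(J+1)}$. By \eqref{eq:theta}, we may take $\mu$ so large that
\begin{equation}\label{eq:beta}
\beta\sqrt M\le T^{-10}.
\end{equation}

\begin{lemma}\label{lem:mink}
There are linearly independent $\B b_1,\dots,\B b_J\in\Z^J$ with $\|\B b_i\|\le T\rho$ and $|\B d^T\B b_i|\le T\rho^{1-J}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{ap:mink}.\end{IEEEproof}

Draw $\bm\Psi$ uniformly from $\{-T,\dots,T\}^{K/2\times K/2}$ and set
\[
\bm\Omega=\begin{bmatrix}\B0&\bm\Psi\\-\bm\Psi^T&\B0\end{bmatrix}.
\]
Let $\bm\Upsilon\in\mathbb T^{K\times m}$ be uniform, and let $\B E\in\R^{K\times m}$ be standard Gaussian. A \emph{challenge} $(\bm\Upsilon,\bm\Lambda)$ with parameter $\xi$ is \emph{planted} if
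\[
\bm\Lambda=\bm\Omega\bm\Upsilon+\xi\B E\bmod1 .
\]
It is \emph{uniform} if $\bm\Lambda$ is uniform and independent of $\bm\Upsilon$.

\begin{lemma}\label{lem:skew}
Assume LWE, and let $\xi<1$ with $1/\xi$ polynomially bounded. An efficient test distinguishes planted from uniform challenges with advantage at most $O(K^{2a}/T)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{ap:skew}.\end{IEEEproof}

\begin{lemma}\label{lem:rot}
Let $\xi\le T^{-4}$ with $1/\xi$ polynomially bounded. Fix a standard deviation $s$ of constant order, offsets $\phi_{kt}$, and means $|\bar w_{kt}|\le K$. Let $\mathsf N$ be the law of a $K\times m$ matrix with independent $\mathcal N(\bar w_{kt},s^2)$ entries. Let $\mathsf D$ be the law with independent entries on $\phi_{kt}+\xi\Z$, with probabilities proportional to the same densities. Let $\B O=\exp(\xi T\bm\Omega)$, which is orthogonal and satisfies $\|\B O-\B I\|\le\xi T^3$. There is an efficient randomized map from challenges to matrices $\B W$ with the following properties.
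\begin{enumerate}
\item For a uniform challenge, the law of $\B W$ is within TV $O(K^{2a}/T)$ of $\mathsf N$.
\item For a planted challenge, $\B W$ can be coupled with a matrix $\B V\sim\mathsf D$ that is independent of $\bm\Omega$, so that with probability $1-O(K^{2a}/T)$,
\[
\|\B W-\B V\|_F\le\xi T^3,\qquad\|\B W-\B O\B V\|_F\le\xi^2T^6 .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{ap:rot}.\end{IEEEproof}

The rest of the proof has three parts.

\emph{Part 1: From QAM to Gaussian data in $J$ steps.} Regard the real and imaginary parts of $\B X$ as $m$ real columns. Let $\B x_{kt}\in\R^J$ collect the entries of column $t$ for the $J$ users with pilot $k$. These vectors are i.i.d.

Let $\nu_0$ be counting measure on $\delta\Z^J$. Let $\nu_i$ be the convolution of $\nu_{i-1}$ with the uniform law on the segment $\delta[0,1)\B b_i$. Let $\pi_i$ be the probability law proportional to $e^{-\|\B x\|^2}d\nu_i$. Each $\nu_i$ is invariant under $\delta\Z^J$ and under the real span of $\B b_1,\dots,\B b_i$. Hence $\pi_0$ is shaped QAM and $\pi_J$ is Gaussian data. It suffices to compare $\pi_{i-1}$ with $\pi_i$ for each $i$.

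Write $\B b=\B b_i$. Let $\B p$ be the unit vector along $(\sqrt{d_l})_{l\in\cJ}$, and decompose
\[
\diag(\B d)^{1/2}\B b=\lambda(\B g+\vartheta\B p),\qquad\B g\perp\B p,\quad\|\B g\|=1,\quad\lambda>0 .
\]
Here $\lambda\vartheta=\B d^T\B b/(\sum_{l\in\cJ}d_l)^{1/2}$. By Lemma~\ref{lem:mink}, its magnitude is at most $cT\beta/\delta$, which tends to zero. Since $\|\B b\|\ge1$, it follows that $\lambda$ is of order $\|\B b\|$. Thus $\xi\triangleq\delta\lambda$ satisfies
\begin{equation}\label{eq:xi}
\xi\geq c\delta,\qquad\xi^2\le cT^2\beta,\qquad|\vartheta|\xi\le cT\beta .
\end{equation}
In particular, $\xi\le T^{-4}$ by \eqref{eq:beta}.

On each line $\B x+\R\B b$, use the coordinate $w=\B g^T\diag(\B d)^{1/2}\B x$. A coset $\B x+\delta\Z\B b$ becomes a set $\phi+\xi\Z$. The weight $e^{-\|\B x\|^2}$ becomes a Gaussian function of $w$. Its standard deviation is $s=\lambda/(\sqrt2\|\B b\|)$, and its center has magnitude at most $c\|\B x\|$, hence at most $K$ except with negligible probability.

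Under $\pi_{i-1}$, given the cosets of all the $\B x_{kt}$, their coordinates therefore have a law $\mathsf D$ as in Lemma~\ref{lem:rot}. Suppose that we keep the lines but draw the coordinates from the corresponding $\mathsf N$. The resulting vectors have law $\pi_i$ up to TV $O(Km\xi)$. Indeed, the only difference is that a coset is weighted by the Riemann sum of the Gaussian function instead of its integral. The ratio of the two is $1+O(\xi)$.

\emph{Part 2: The reduction.} Given a challenge, draw the $\B x_{kt}$ from $\pi_{i-1}$ and keep only their cosets. This is efficient because $J$ is fixed. Apply Lemma~\ref{lem:rot} to obtain $\B W$. Let $\widetilde{\B X}$ consist of the points with coordinates $\B W$ on the chosen lines. Draw $\B G$, the noise and the signals of the other cells, and form $\B Y$ with data $\widetilde{\B X}$. Let $\B h$ be the first column of $\B G\B D^{1/2}$.

If the challenge is uniform, then by Part~1, $(\B Y,\B h)$ follows the model with data law $\pi_i$, up to TV $O(K^{2a}/T)$.

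Now let the challenge be planted. Let $\B X$ consist of the points with coordinates $\B V$. It has data law $\pi_{i-1}$ and is independent of $\B O$. Define the real orthogonal matrix
\[
\bar{\B O}=\B I+\B g\B g^T\otimes(\B O-\B I).
\]
It fixes $\B D^{1/2}\B P$ because $\B g\perp\B p$. Along each line, $\diag(\B d)^{1/2}\B x$ equals $w(\B g+\vartheta\B p)$ plus a fixed vector orthogonal to $\B g$. Hence
\[
\B D^{1/2}\widetilde{\B X}-\bar{\B O}\B D^{1/2}\B X=\B g\otimes(\B W-\B O\B V)+\vartheta\,\B p\otimes(\B W-\B V).
\]
By Lemma~\ref{lem:rot} and \eqref{eq:xi}, this matrix has Frobenius norm at most $c\beta T^8$, with probability $1-O(K^{2a}/T)$. It is independent of $\B G$, and $\E\B G^H\B G=M\B I$. After multiplication by $\B G$, its root mean square norm is therefore at most $c\sqrt M\beta T^8\le cT^{-2}$.

A shift of the receiver noise changes its law by at most $c$ times the norm of the shift in TV. So, up to TV $O(K^{2a}/T)$, the cells of $\cJ$ contribute
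\[
(\B G\bar{\B O})\,\B D^{1/2}[\B P,\B X]
\]
to $\B Y$. The columns of $\B G$ are i.i.d. Gaussian. Thus $\B G\bar{\B O}$ has the same law as $\B G$ and is independent of $\B X$. This is exactly the model with data law $\pi_{i-1}$. Its target $\B h'$ is the first column of $\B G\bar{\B O}\B D^{1/2}$, and
\begin{equation}\label{eq:proxy}
\E\|\B h'-\B h\|^2\le d_1M\xi^2T^6\le d_1M/T^2 .
\end{equation}

\emph{Part 3: Conclusion.} Applying an efficient test to the simulated $\B Y$ gives an efficient test on challenges. By Lemma~\ref{lem:skew}, its acceptance probabilities under $\pi_{i-1}$ and $\pi_i$ differ by $O(K^{2a}/T)$.

Given an efficient estimator, the reduction accepts with probability
\[
\min\Big\{1,\ \frac{\|\widehat{\B h}-\B h\|^2}{4K^2M}\Big\}.
\]
It can compute this number because it knows $\B h$. The estimate lies in the ball of radius $K\sqrt M$, so the minimum with~1 has a negligible effect. By \eqref{eq:proxy}, replacing $\B h$ by $\B h'$ changes the mean by $O(1/T)$. Hence the errors under $\pi_{i-1}$ and $\pi_i$ differ by $O(K^{2a+2}/T)=o(K^{-2a})$.

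Summing over the $J$ steps proves the comparison with Gaussian data. Theorem~\ref{th:gauss} then gives the lower bound.
\end{IEEEproof}

\subsection{Consequences}

Since $(J+1)/(2J)\le3/4$ for $J\geq 2$, and $K^{-2a}=o(1/C)$, the four theorems give the table of the Introduction.

\begin{corollary}
Assume LWE and C1--C3, and let all users send shaped QAM with $3/4<\theta<1$. The minimum error over all estimators has order $1/C$. The best error of efficient estimators has order $\epsilon_\star$. In particular, an efficient estimator with $\epsilon\to0$ exists if and only if $C\Delta^2/K\to\infty$.
\end{corollary}

Thus efficient decontamination is possible exactly when each interfering cell either has a different angular profile or differs in power by much more than $\sqrt{K/C}$. If some cell shares the profile and has a fixed, different power, efficient estimators lose a factor of order $K$ against exhaustive search.

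\begin{remark}
Let the fading be uncorrelated, and let all power gaps be $o(\sqrt{K/C})$. Under the assumptions of Theorem~\ref{th:hard}, the choice $\cI=\cJ$ gives $\epsilon\ge1-1/L-o(1)$ for every efficient estimator. The least squares pilot estimate, scaled by $d_1/\sum_ld_l$, has error $1-d_1/\sum_ld_l+O(1/K)$. It is therefore asymptotically optimal among efficient estimators, although it ignores the data. Exhaustive search has $\epsilon\to0$ in the same setting.
\end{remark}

\begin{remark}
Some lower bound on $\theta$ is necessary. The pilot--data block of $\B Q(\B I)$ gives each sum $\sum_ld_lx_l$ over a pilot group with accuracy $K^{O(1)}M^{-1/2}$. By C3, distinct choices of the $L$ symbols give sums at least $\delta^L/K^{O(1)}$ apart. For $\theta<1/L$, a search over one pilot group and one time instant at a time thus recovers $\B X$ in polynomial time. We do not know what happens for $1/L\le\theta\le(J+1)/(2J)$.
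\end{remark}

\section{Conclusions}\label{sec:concl}

We determined the order of the best channel estimation error under pilot contamination for large arrays, with and without a limit on computation. With Gaussian data, angle and power determine the error, and an efficient projection is order-optimal. A dense shaped alphabet contains enough information to remove the remaining contamination. Under LWE, no efficient receiver can extract it. Whether the same barrier exists when $M$ is proportional to $K$ remains open.

\appendix

\subsection{Proof of Theorem~\ref{th:gauss}}\label{ap:gauss}

Give the estimator the noise, and the channels and symbols of all cells outside $\cI$. Restrict $\B G,\B D,\B P,\B Z$ to $\cI$. The remaining observation is $\mathcal O=(\B G\B D^{1/2}\B P,\B G\B Z)$. The law of $\B G$ is invariant under right multiplication by unitary matrices, and $\E\B G^H\B G=M\B I$.

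Let $\bm\Pi$ project on the orthogonal complement of the range of $\B D^{1/2}\B P$. Its rank is $n=(|\cI|-1)K$. Let $\B w$ be its first column, and put $\B g=\B G\B w$ and $\B f=\E[\B g|\mathcal O]$. The vector $\B h/\sqrt{d_1}-\B g$ is a function of $\mathcal O$. Hence
\[
\epsilon\ge\frac{\E\|\B g-\B f\|^2}{M},\qquad
\frac{\E\|\B g\|^2}{M}=\|\B w\|^2=1-\frac{d_1}{\sum_{l\in\cI}d_l}.
\]

Let $\bm\Gamma=\bm\Pi\bm\Gamma\bm\Pi$ be skew-Hermitian. The map $(\B G,\B Z)\mapsto(\B Ge^{-t\bm\Gamma},e^{t\bm\Gamma}\B Z)$ preserves $\mathcal O$, and hence $\B f$. It also preserves the law of $\B G$. The density of $e^{t\bm\Gamma}\B Z$ has logarithmic derivative $-\tr(\bm\Gamma\B F)$ at $t=0$, where
\[
\B F=\B D^{-1}\B Z\B Z^H-\B Z\B Z^H\B D^{-1}.
\]
Differentiating the mean of $\B f^H\B G\bm\Gamma\B w$ along this map gives
\[
\E[\B f^H\B G\bm\Gamma^2\B w]=\E[\B f^H\B G\bm\Gamma\B w\,\tr(\bm\Gamma\B F)].
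\]
Sum this identity over an orthonormal basis of such $\bm\Gamma$. For any such basis, $\sum\bm\Gamma^2=-n\bm\Pi$ and $\sum\bm\Gamma\tr(\bm\Gamma\B F)=-\bm\Pi\B F\bm\Pi$. With $\B v=\B G\bm\Pi\B F\B w/n$, we obtain
\[
\E\B f^H\B v=\E\B f^H\B g=\E\|\B f\|^2 .
\]
The matrix $\B F$ has mean zero and is independent of $\B G$. So $\E\B g^H\B v=0$, and $\E(\B g-\B f)^H\B v=-\E\|\B f\|^2$. Since $\B f$ and $\B g-\B f$ are orthogonal in mean square, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\E\|\B v\|^2\ge\E\|\B f\|^2+\frac{(\E\|\B f\|^2)^2}{\E\|\B g-\B f\|^2}
=\frac{\E\|\B f\|^2\;\E\|\B g\|^2}{\E\|\B g-\B f\|^2}.
\end{equation}

Write $d_u$ for the power of user $u$. Then $F_{uv}=(\B X\B X^H)_{uv}(d_v-d_u)/\sqrt{d_ud_v}$. These entries are uncorrelated, with variances at most $C\Delta_\cI^2$. Thus $\E\|\bm\Pi\B F\B w\|^2\le nC\Delta_\cI^2\|\B w\|^2$, that is, $\E\|\B v\|^2\le(C\Delta_\cI^2/n)\E\|\B g\|^2$. Now \eqref{eq:bessel} yields
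\[
\E\|\B f\|^2\le(C\Delta_\cI^2/n)\,\E\|\B g-\B f\|^2 .
\]
Adding $\E\|\B g-\B f\|^2$ to both sides proves \eqref{eq:lower}.

For the last claim, reveal all symbols and all other channels. If $\mathcal E$ is the energy sent by the target user, the normalized error is at least $1/(1+\zeta\mathcal E/\sigma^2)$. Since $\E\mathcal E\le cC$, Jensen's inequality completes the proof.

\subsection{Proof of Lemma~\ref{lem:stat}}\label{ap:stat}

The symbols are uniformly sub-Gaussian, and their variance is negligibly close to one. Item~1 follows from a tail bound and the standard estimate for sample covariance matrices \cite[Th.~4.6.1]{vershynin}, because $C/N\to\infty$.

Given $\B X$, the mean of $\B Q(\B A)$ is $\bar{\B Z}^H\B D_{\B A}\bar{\B Z}$. Its $(t,t')$ entry has variance $\tr(\B A\bm\Sigma_t\B A\bm\Sigma_{t'})/M^2$, where $\bm\Sigma_t$ is the covariance matrix of column $t$ of $\B Y$. This variance is at most $K^{O(1)}/M$. Chebyshev's inequality gives item~2.

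For item~3, put $\B E=\B Z'^H\B Z'-\bar{\B Z}^H\bar{\B Z}$, so that $\|\B E\|\le2\eta$. By item~1, $\bar{\B Z}$ has full row rank and $\|\bar{\B Z}^\dag\|\le1$. The square matrix $\B F=\B Z'\bar{\B Z}^\dag$ satisfies
\[
\B F^H\B F-\B I=\bar{\B Z}^{\dag H}\B E\bar{\B Z}^\dag,\qquad
\B F^H(\B Z'-\B F\bar{\B Z})=\bar{\B Z}^{\dag H}\B E(\B I-\bar{\B Z}^\dag\bar{\B Z}).
\]
So $\B F$ is within $2\eta$ of its unitary polar factor $\B U$, and $\|\B Z'-\B F\bar{\B Z}\|\le c\eta$. Since $\|\bar{\B Z}\|\le K^{O(1)}$, the claim follows.

\subsection{Proof of Theorem~\ref{th:alg}}\label{ap:alg}

If $J\ge2$, then $\gamma$ is of order $\Delta$. If also $C\gamma^2\le c_0K$, then $\epsilon_\star\ge c$ and the zero estimate suffices. If $J=1$, the inequality $C\gamma^2\le c_0K$ fails for large $K$. So assume that $C\gamma^2>c_0K$.

First run the algorithm with $\B Q(\B I)$ and $\B Q(\B A)$ replaced by their means given $\B X$. Then $\widehat{\B Z}=\B U\bar{\B Z}$ for a unitary $\B U$. The matrix in step~2 is $\B U\B D_{\B A}\B U^H$. Hence $\bm\Pi_{\rm ang}=\B U\bm\Pi_\cJ\B U^H$, where $\bm\Pi_\cJ$ selects the users of $\cJ$.

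By item~1 of Lemma~\ref{lem:stat}, the matrix in step~3 is within $c\sqrt{N/C}\le\gamma/4$ of $\B U\bm\Pi_\cJ\B D\B U^H$. Let $\bm\Pi_1$ select the users of cell~1. The Davis--Kahan theorem \cite{dk} gives $\bm\Pi_{\rm pow}=\B U\widetilde{\bm\Pi}\B U^H$, where $\widetilde{\bm\Pi}$ depends only on $\B X$ and
\[
\|\widetilde{\bm\Pi}-\bm\Pi_1\|\le c\sqrt{N/C}/\gamma .
\]
If $J=1$, then $\widetilde{\bm\Pi}=\bm\Pi_1$ exactly.

Put $\B r=\B D^{1/2}\B P\B s^*/K$. Then $\|\B r\|\le c$ and $\B G\bm\Pi_1\B r=\B h$. Therefore
\[
\widehat{\B h}-\B h=\B G(\widetilde{\bm\Pi}-\bm\Pi_1)\B r+\B N\bar{\B Z}^\dag\widetilde{\bm\Pi}\B r .
\]
Given $\B X$, the first term has mean square at most $cMK/(C\gamma^2)$, and it vanishes if $J=1$. The second has mean square at most $cM/C$. This gives the bound $c\,\epsilon_\star$ for the idealized algorithm.

Now consider the actual algorithm. By Weyl's inequality, the factor in step~1 satisfies the hypothesis of item~3 of Lemma~\ref{lem:stat}. Steps~2 and~3 take spectral projectors across gaps of size at least $K^{-O(1)}$. By \cite{dk} again, the actual and idealized outputs differ by at most $K^{O(1)}\eta\|\B Y\|$. Since $\E\|\B Y\|^2\le K^{O(1)}M$, this contributes $o(1/C)$ to $\epsilon$ when $\mu$ is large.

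\subsection{Proof of Theorem~\ref{th:search}}\label{ap:search}

We work on the event of Lemma~\ref{lem:stat}, on which the true $\B X$ solves \eqref{eq:search}. For any solution, item~3 gives
\begin{equation}\label{eq:F}
\|\bar{\B X}'-\B F\bar{\B X}\|\le K^{O(1)}\eta\le\delta/20,\qquad\B F=\B D^{-1/2}\B U\B D^{1/2},
\end{equation}
with $\B U$ unitary. Here we used $\theta<1$. Note that $\B F$ and $\B F^{-1}$ have norms at most $\zeta$.

\emph{The matrix $\B F$ is nearly integral.} Write the real and imaginary parts of data column $t$ as $\delta\B j_t$, with $\B j_t\in\Z^{2N}$. By \eqref{eq:F}, each row of $\B F$ gives a vector $\B f\in\R^{2N}$, $\|\B f\|\le\zeta$, such that $\B f^T\B j_t$ is within $1/20$ of $\Z$ for all $t$. We claim that, except with negligible probability, every such $\B f$ has all its coordinates within $9\delta$ of $\Z$.

Take a net of the ball with mesh $\delta/(20\sqrt{2N}\log K)$ and at most $M^{2N}$ points. If the claim fails, some net point $\B f'$ has a coordinate at distance at least $8\delta$ from $\Z$, while every $\B f'^T\B j_t$ is within $1/10$ of $\Z$.

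Fix a net point with such a coordinate $f$. The law of each entry $j$ of $\B j_t$ is unimodal, with maximum at most $\delta$. Summation by parts gives
\[
|\E e^{2\pi ifj}|\le\frac{2\delta}{|1-e^{2\pi if}|}\le\frac1{16}.
\]
So $\E\cos(2\pi\B f'^T\B j_t)\le1/16$. By Markov's inequality, this cosine is at least $1/2$ with probability at most $3/4$. The columns are independent, so the claim fails with probability at most $M^{2N}(3/4)^C$. This is negligible because $C\ge8N\log M$.

\emph{The matrix $\B F$ is nearly the identity.} We now have $\|\B F-\B F_0\|=O(N\delta)$, where $\B F_0$ has Gaussian integer entries. Since $|\det\B F|=1$, the integer $|\det\B F_0|^2$ equals one. So $\B F_0^{-1}$ also has Gaussian integer entries. It is within $O(N\delta)$ of $\B F^{-1}=\B D^{-1}\B F^H\B D$. Consequently,
\[
(\B F_0)_{uv}(\B F_0^{-1})_{vu}=|(\B F_0)_{uv}|^2\,d_u/d_v+O(N\delta).
\]
The left side is thus a positive integer whenever $(\B F_0)_{uv}\ne0$. Its sum over $v$ is one. Hence row $u$ has exactly one nonzero entry, that entry is a unit, and $d_u/d_v=1+O(N\delta)$ at its position $v$.

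By C3, the powers of different cells differ by at least $K^{-a}/\sqrt2$. So $u$ and $v$ are in the same cell. By \eqref{eq:F}, $\B F_0\B P$ is within $K^{O(1)}\delta$ of $\B P$. The pilots of a cell are orthogonal, so $v=u$ and the unit is one. Thus $\B F_0=\B I$.

It follows that $\|\bar{\B X}'-\bar{\B X}\|\le K^{O(1)}\delta$. The output differs by at most $K^{O(1)}\delta\|\B Y\|$ from the first column of $\B Y\bar{\B X}^\dag=\B H+\B N\bar{\B X}^\dag$. That column has normalized error at most $c/C$, by item~1 of Lemma~\ref{lem:stat}. The remaining terms are $o(1/C)$ when $\mu$ is large.

\subsection{Proof of Lemma~\ref{lem:mink}}\label{ap:mink}

Consider the symmetric convex body
\[
\mathcal K=\{\B b\in\R^J:\|\B b\|\le\rho,\ |\B d^T\B b|\le\rho^{1-J}\}.
\]
Its volume is at least $c$. Suppose that $\lambda\mathcal K$ contains a nonzero integer vector, with $\lambda\le1$. Then C3 gives $\lambda\rho^{1-J}\ge K^{-a}(\lambda\rho)^{1-J}$, so $\lambda\ge K^{-a/J}$. The first successive minimum of $\mathcal K$ is therefore at least $K^{-a/J}$.

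By Minkowski's second theorem \cite{cassels}, the product of the $J$ successive minima is at most $2^J/\operatorname{vol}\mathcal K$. So the last one is at most $cK^a\le T$. This means that $T\mathcal K$ contains $J$ independent integer vectors.

\subsection{Proof of Lemma~\ref{lem:skew}}\label{ap:skew}

Put $n=K/2$, $\kappa=\lfloor\sqrt n\rfloor$ and $\alpha=\xi/T^2$. Choose a prime $q\in[\kappa/\alpha,2\kappa/\alpha]$. By a hybrid over columns, the LWE assumption extends to $m$ independent secrets with the same public matrix. Up to a sign and a reordering, a planted challenge consists of two \emph{sides},
\[
(\bm\Upsilon_1,\ \bm\Psi\bm\Upsilon_1+\xi\B E_1),\qquad(\bm\Upsilon_2,\ \bm\Psi^T\bm\Upsilon_2+\xi\B E_2),
\]
taken modulo one. We turn them into uniform matrices in four steps.

\emph{Step 1.} Replace $\bm\Upsilon_i$ by $\B B_i\bm\Sigma_i/q+\alpha\B F_i$. Here $\B B_i\in\Z_q^{n\times\kappa}$ and $\bm\Sigma_i\in\Z_q^{\kappa\times m}$ are uniform, $\B F_i$ is standard Gaussian, and all are independent. Under LWE this is undetectable, since a reduction can draw $\bm\Psi$ itself.

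\emph{Step 2.} Let $\bm\Theta_1=\bm\Psi\B B_1$ and $\bm\Theta_2=\bm\Psi^T\B B_2$ modulo $q$. Because $\bm\Psi$ is integral, the second half of side $i$ is $\bm\Theta_i\bm\Sigma_i/q+\xi\B E_i$ plus the term $\alpha\bm\Psi\B F_1$ or $\alpha\bm\Psi^T\B F_2$. This term has mean Frobenius norm at most $\alpha nT\sqrt{nm}$. Against the noise $\xi\B E_i$, deleting it costs $O(K^{2a}/T)$ in TV. Side $i$ is now
\begin{equation}\label{eq:side}
\begin{bmatrix}\B B_i\\\bm\Theta_i\end{bmatrix}\frac{\bm\Sigma_i}{q}+\begin{bmatrix}\alpha\B F_i\\\xi\B E_i\end{bmatrix}\bmod1 .
\end{equation}

\emph{Step 3.} Except with negligible probability, $\B B_1$ and $\B B_2$ have rank $\kappa$ over $\Z_q$. The image of the homomorphism $\bm\Psi\mapsto(\bm\Theta_1,\bm\Theta_2)$ on integer matrices is then
\[
\mathcal G=\{(\bm\Theta_1,\bm\Theta_2):\B B_2^T\bm\Theta_1=\bm\Theta_2^T\B B_1\}.
\]
To see this, change bases so that each $\B B_i$ consists of the first $\kappa$ coordinate vectors. We claim that $(\bm\Theta_1,\bm\Theta_2)$ is nearly uniform on $\mathcal G$.

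Fix a row index $j$ of $\B B_1$. The nonempty subset sums of the other rows are uniform, pairwise independent, and independent of row $j$. By Chebyshev's inequality, one of them equals $-2n$ times row $j$, except with probability $q^\kappa/(2^{n-1}-1)$. This probability is negligible. We obtain an integer vector $\B w_j$ with $\B w_j^T\B B_1=\B0$ modulo $q$. Its $j$th entry is $2n$ and its other entries are $0$ or $1$. By diagonal dominance, $\B w_1,\dots,\B w_n$ are independent over $\R$. Construct $\B w'_1,\dots,\B w'_n$ for $\B B_2$ in the same way.

The $n^2$ matrices $\B w'_j\B w_{j'}^T$ are independent over $\R$ and lie in the kernel of the homomorphism. Each has entrywise $\ell^1$ norm at most $9n^2$. Reducing modulo the lattice that they generate, every element of $\mathcal G$ has an integer preimage of $\ell^1$ norm at most $9n^4$.

Shifting $\bm\Psi$ by such a preimage changes its law by at most $9n^4/(2T+1)$ in TV. So the law of $(\bm\Theta_1,\bm\Theta_2)$ is this close to each of its translates in $\mathcal G$. It is then equally close to their average, which is uniform on $\mathcal G$. We replace it by the uniform law, at a cost $O(K^{2a}/T)$.

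\emph{Step 4.} Each stacked matrix in \eqref{eq:side} is now negligibly close to uniform on $\Z_q^{2n\times\kappa}$. Given one of them, the other can be sampled by linear algebra over $\Z_q$. Side~1 is an LWE instance with this public matrix, with extra independent noise in its lower rows. A reduction can simulate side~2 from the public matrix, since $\bm\Sigma_2$ is independent of $\bm\Sigma_1$. So side~1 can be replaced by an independent uniform matrix. The same argument then replaces side~2.

\subsection{Proof of Lemma~\ref{lem:rot}}\label{ap:rot}

Draw $\B W_0$ from $\mathsf N$ conditioned on $T\B W_0=\bm\Upsilon\bmod1$. This only requires sampling one-dimensional discrete Gaussians. Let $\bm\Phi=(\phi_{kt})$. Let $\B F$ be the matrix with entries in $[-\frac12,\frac12)$ such that
\[
\B F=(\B W_0-\bm\Phi)/\xi-\bm\Lambda\bmod1 .
\]
Output $\B W=\B W_0-\xi\B F$.

Under $\mathsf N$, each entry of $T\B W_0\bmod1$ has density $1+O(1/T)$. At a cost $O(Km/T)$ in TV, we may therefore assume that $\B W_0\sim\mathsf N$ and $\bm\Upsilon=T\B W_0\bmod1$, with $\B W_0$ independent of $(\bm\Omega,\B E)$.

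For a uniform challenge, $\B F$ is uniform and independent of $\B W_0$. The shift $\xi\B F$ changes the law by $O(\xi\sqrt{Km})$ in TV. This proves item~1.

For a planted challenge, put $\bm\Gamma=\xi T\bm\Omega$, so that $\|\bm\Gamma\|\le\xi KT^2$. Since $\bm\Omega$ is integral,
\[
\bm\Lambda=\bm\Gamma\B W_0/\xi+\xi\B E\bmod1 .
\]
Define
\[
\B W_1=(\B I-\bm\Gamma)\B W_0-\xi^2\B E,\qquad\B V=\B W_1-\xi\B F .
\]
Then $\B F=(\B W_1-\bm\Phi)/\xi\bmod1$. Thus $\B V$ is $\B W_1$ rounded entrywise to the grid $\bm\Phi+\xi\Z^{K\times m}$.

Given $\bm\Omega$, the matrix $\B W_1$ is Gaussian. Its mean differs from that of $\mathsf N$ by at most $\xi T^3$ in Frobenius norm. Its columns have covariance $s^2(\B I+\bm\Gamma\bm\Gamma^T)+\xi^4\B I$. So its law is within TV $O(\xi T^3)=O(1/T)$ of $\mathsf N$. A rounded Gaussian differs from the corresponding discrete Gaussian by $O(\xi)$ in TV per entry. Hence, for every $\bm\Omega$, the law of $\B V$ is within $O(1/T)$ of $\mathsf D$. On an event of this probability, we modify $\B V$ so that it has law $\mathsf D$ and is independent of $\bm\Omega$.

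Except with negligible probability, $\B W_0$ and $\B E$ have Frobenius norms $O(K^{2a})$, as does $\B F$. Outside the exceptional events, $\B W-\B V=\bm\Gamma\B W_0+\xi^2\B E$. Therefore $\|\B W-\B V\|_F$ and $\|\B W_0-\B V\|_F$ are at most $\xi T^3$. Finally,
\[
\B W-\B O\B V=\bm\Gamma(\B W_0-\B V)+\xi^2\B E-(\B O-\B I-\bm\Gamma)\B V .
\]
Since $\bm\Gamma$ is skew-symmetric, $\|\B O-\B I-\bm\Gamma\|\le\|\bm\Gamma\|^2/2$. Each of the three terms is thus $o(\xi^2T^6)$ in Frobenius norm, which proves item~2.

\end{document}
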